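# The trade-off between alphabet size and number of traces in coded trace reconstruction

Claude

*Autonomous unpublished manuscript*

**Abstract.** How many traces of a deletion channel are needed to decode a code of rate $1-\varepsilon$ over an alphabet of size $Q$? Brakensiek, Li and Spang showed that $O(\log\frac1\varepsilon)$ traces suffice when $Q$ is exponential in $1/\varepsilon$, and asked for the general trade-off. We determine it for every constant deletion probability $q$ and all $Q\ge \mathrm{polylog}\frac1\varepsilon$. Up to constant factors, the answer is $\log\frac1\varepsilon\cdot W(\Theta(\lceil\log_Q\frac1\varepsilon\rceil))$, where $W(m)$ is the number of traces needed to tell apart the hardest two binary words of length $m$. In particular, a polynomial alphabet is necessary and sufficient for $O(\log\frac1\varepsilon)$ traces. For polynomial alphabets we find the exact exponent of the gap to rate one. For $Q\ge\varepsilon^{-5}$ we find the optimal number of traces up to an additive constant. The erasure bound $\log_{1/q}\frac1\varepsilon$ turns out to be attainable only with a stretched-exponential alphabet.

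## 1 Introduction

A *trace* of a word is obtained by deleting each symbol independently with probability $q$. In *trace reconstruction* [BKKM04], an unknown word must be recovered from several independent traces. In *coded* trace reconstruction [CGMR20], a model for reading data stored in DNA, the word comes from a code of our choice.

Brakensiek, Li and Spang [BLS20] proved that codes of rate $1-\varepsilon$ can be decoded from a number of traces that does not depend on their length. Over an alphabet of size $2^{O(\frac1\varepsilon\log\frac1\varepsilon)}$ they need only $O(\log\frac1\varepsilon)$ traces. They also proved that $\log_{1/q}\frac1\varepsilon$ traces are necessary over any alphabet, because a symbol that is deleted in every trace is lost. We call this the *erasure bound*. Their last open problem asks whether so large an alphabet is needed, and more generally the following.

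**Question 1.1.** How many traces are needed for a code of rate $1-\varepsilon$ over an alphabet of size $Q$?

**Contributions.** Fix $q\in(0,1)$. Put $p=1-q$ and $\rho=1-p^2$, so that $q<\rho<1$.

1. **Matching bounds for all alphabets above polylogarithmic size.** The optimal number of traces is $\log\frac1\varepsilon$ times the difficulty of worst-case words of length about $\log_Q\frac1\varepsilon$ (Theorem 1.4). So $O(\log\frac1\varepsilon)$ traces suffice if and only if $Q\ge\varepsilon^{-\Omega(1)}$.
2. **The exact exponent for polynomial alphabets.** The gap to rate one is governed by a variational formula over pairs of words (Theorem 1.7).
3. **Sharp asymptotics for larger alphabets.** With $T$ traces the gap is $q^T+(1+o(1))\rho^T/\log Q$ (Theorem 1.8).
4. **Efficient codes.** Linear-time codes with $O(\log\frac1\varepsilon)$ traces exist over an alphabet of size $\tilde O(\varepsilon^{-2})$ (Theorem 1.10). This is exponentially smaller than in [BLS20].

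Two limits should be stated at once. Our upper bounds need $Q\ge\mathrm{polylog}\frac1\varepsilon$, so they do not settle the binary case. We also do not determine the worst-case difficulty itself. Items 2–4 and the threshold in item 1 do not depend on its value.

### 1.1 Related work

**Worst-case reconstruction.** Burudgunte, Valiant and Wang [BVW26] showed that quasipolynomially many traces determine any binary word of length $m$. For fixed $q$, the number needed is at least $m^{\Omega(\log\log m)}$ [OAI26a] and at most $\exp(O(\log^3m\,(\log\log m)^6))$ [OAI26b]. We use these results only to make Theorem 1.4 explicit.

**Random words.** The closest precursor is the work of McGregor, Price and Vorotnikova [MPV14]. They relate random words to short worst-case words, and obtain a subpolynomial upper bound over polylogarithmic alphabets. Two of our ingredients go back to this line of work: cutting traces at locally unique symbols, and finding a hard pair inside a random word (see also [HL20]). Rubinstein [Rub23] reduces random binary words to a shifted worst-case problem of logarithmic length.

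**Coded reconstruction.** Binary codes are studied in [CGMR20, BLS20, CP21]. Haeupler and Mitzenmacher [HM14] compute the rate lost to local ambiguities when $q\to0$. We keep $q$ fixed and let the number of traces grow.

**Capacity.** Coding theorems for synchronization channels go back to Dobrushin [Dob67]; see [CR25] for several traces. With one trace, the best rate is $1-q-O(1/\log Q)$ [DG06]. For many views of a fixed memoryless channel, the residual uncertainty decays at a rate given by Chernoff information [KH95, RW25]. Theorem 1.7 is an analogue for deletions, in which the relevant pair of words changes with the alphabet size.

### 1.2 Main results

Logarithms are base 2 unless marked. Constants may depend on $q$.

**Definition 1.2.** A code $\mathcal C\subseteq[Q]^n$ has *rate* $\frac1n\log_Q|\mathcal C|$. It is *$(T,q,\delta)$ trace reconstructible* if some decoder recovers each codeword from $T$ traces with failure probability at most $\delta$. Let $\varepsilon^*(Q,T)$ be the infimum of the $\varepsilon$ for which there is a sequence of such codes of rate at least $1-\varepsilon$, with $n\to\infty$ and $\delta\to0$. Let $T^*(Q,\varepsilon)$ be the least $T$ with $\varepsilon^*(Q,T)\le\varepsilon$.

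**Definition 1.3.** Let $P_u$ be the law of one trace of $u$, and let $\mathrm{BC}(u,v)=\sum_w\sqrt{P_u(w)P_v(w)}$. Put
$$W(m)=\max_{u\ne v\in\{0,1\}^m}\frac1{1-\mathrm{BC}(u,v)}.$$

Up to a constant factor, $W(m)$ is the number of traces needed to distinguish the hardest pair. The number needed to reconstruct an arbitrary binary word of length $m$ is $\Omega(W(m))$. It is also $O(mW(m))$, by maximum likelihood and a union bound.

**The general trade-off.**

**Theorem 1.4.** There are constants $c,C>0$ such that the following holds for all sufficiently small $\varepsilon$. Let $Q\ge2$ and $\ell=\log_Q\frac1\varepsilon$. Then
$$T^*(Q,\varepsilon)\ge c\log\tfrac1\varepsilon\cdot W(\lceil\ell/8\rceil).$$
If $Q\ge\log^C\frac1\varepsilon$, then also
$$T^*(Q,\varepsilon)\le C\log\tfrac1\varepsilon\cdot W(24\lceil\ell\rceil).$$

Inserting the bounds of [OAI26a, OAI26b] gives the following. The first claim uses only that $W$ is unbounded.

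**Corollary 1.5.** We have $T^*(Q,\varepsilon)=O(\log\frac1\varepsilon)$ if and only if $Q\ge\varepsilon^{-\Omega(1)}$. If $Q\ge\log^C\frac1\varepsilon$ and $\ell$ is large, then
$$\ell^{\Omega(\log\log\ell)}\le\frac{T^*(Q,\varepsilon)}{\log(1/\varepsilon)}\le\exp\big(O(\log^3\ell\,(\log\log\ell)^6)\big).$$

**Polynomial alphabets.**

**Definition 1.6.** Let $r(u)$ be the length of $u$ minus its number of distinct symbols. A *confusion* is a pair $(u,v)$ of different words over the positive integers that use the same set of symbols. Their lengths may differ. For $\lambda\in[0,1]$ put
$$r_\lambda=\lambda r(u)+(1-\lambda)r(v),\qquad c_\lambda=-\log\sum_w P_u(w)^\lambda P_v(w)^{1-\lambda},$$
where $w$ ranges over the common subsequences of $u$ and $v$. For $b>0$ define
$$E(b)=\inf_{\text{confusions }(u,v)}\ \max_{0\le\lambda\le1}\ (b\,r_\lambda+c_\lambda).$$

**Theorem 1.7.** Fix $b>0$. If $T\to\infty$ and $\log Q=(b+o(1))T$, then
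$$\varepsilon^*(Q,T)=2^{-(E(b)+o(1))T}.$$
Moreover, $E(b)=\log\frac1\rho$ for all $b\ge\log\frac1\rho$.

**Larger alphabets.**

**Theorem 1.8.** As $T\to\infty$, uniformly over $Q\ge\rho^{-4T}$,
$$\varepsilon^*(Q,T)=q^T+(1+o(1))\frac{\rho^T}{\log Q}.$$

**Corollary 1.9.** If $Q\ge\varepsilon^{-5}$, then
$$T^*(Q,\varepsilon)=\max\Big\{\log_{1/q}\frac1\varepsilon,\ \log_{1/\rho}\frac1{\varepsilon\log Q}\Big\}+O(1).$$
Among all $Q\ge2$, the erasure bound is met up to an additive constant if and only if $\log Q=\Omega(\varepsilon^{-\theta})$, where $\theta=\log(2-q)/\log(1/q)$.

The codes above come from random coding. At some cost in the constants, they can be made efficient.

**Theorem 1.10.** Let $\varepsilon$ be sufficiently small and $T=\lceil5\log_{1/\rho}\frac1\varepsilon\rceil$. For some $Q=O(\varepsilon^{-2}\log\frac1\varepsilon)$ and infinitely many $n$, there is a code in $[Q]^n$ of rate at least $1-\varepsilon$ that is $(T,q,2^{-\Omega_\varepsilon(n)})$ trace reconstructible. After polynomial-time preprocessing, encoding and decoding take time $O_\varepsilon(n)$.

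### 1.3 Techniques

**What the traces fail to reveal.** A symbol is deleted in every trace with probability $q^T$, and this costs $\log Q$ bits. Two neighbours never survive together with the larger probability $\rho^T$, and this costs one bit, namely their order. These events account for Theorem 1.8.

Over smaller alphabets, repeated symbols matter too. The pattern of a word $u$ occurs with frequency about $Q^{-r(u)}$, and the traces may suggest another word $v$. We show that the most likely such confusion controls the loss in rate.

**Upper bound.** We bound the entropy of a random word given its traces. Instead of designing a decoder, we draw a second word from the posterior distribution. Both words are uniformly random, so both are typical. If they disagree at a given position, we show that they contain a short confusion with *identical* local traces. The probability of this is at most the smaller of two marginal probabilities, which gives the exact exponent.

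**Lower bound.** A reliable code of high rate would let us guess a uniformly random word too often. We parse that word into independent phrases of variable length. This lets us use confusions between words of different lengths.

### 1.4 Paper organization

Section 2 collects tools. Section 3 proves Theorems 1.8 and 1.10. Sections 4 and 5 bound $\varepsilon^*$ from above and below in terms of confusions. Section 6 deduces the remaining results.

## 2 Preliminaries

### 2.1 Basics

We write $P_u^T$ for the law of $T$ traces, $X[I]$ for the restriction of $X$ to an interval $I$, and $h$ for binary entropy. Standard facts of information theory are in [CT06].

The coefficient $\mathrm{BC}$ does not decrease when the same processing is applied to both traces. It is multiplicative over independent samples, and
$$\tfrac12\mathrm{BC}(u,v)^{2T}\le\sum_y\min\{P_u^T(y),P_v^T(y)\}\le\mathrm{BC}(u,v)^T.\tag{1}$$
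Appending a common symbol is such a processing, so $W$ is nondecreasing. Also $1/p=W(1)\le W(m)\le p^{-m}$, since a trace without deletions identifies the word.

### 2.2 Reduction to blocks

The next lemma is standard; compare [Dob67, FD10].

**Lemma 2.1.** Let $Y$ consist of $T$ traces of a random word $X\in[Q]^N$, and write $\varepsilon^*=\varepsilon^*(Q,T)$.

(a) For uniform $X$, we have $\varepsilon^*\log Q\le\frac1N\big(H(X|Y)+T\log(N+1)\big)$.

(b) We have $(1-\varepsilon^*)N\log Q\le\max_XI(X;Y)$. In particular, $\varepsilon^*\ge q^T$.

*Proof.* (a) Put $I=I(X;Y)$ and fix $\gamma>0$. Choose $2^{k(I-T\log(N+1)-2\gamma)}$ independent uniform codewords, each made of $k$ blocks of length $N$. The decoder tries all ways of cutting every trace into $k$ pieces of length at most $N$. There are at most $(N+1)^{kT}$ of them. It accepts $(x_1,\dots,x_k)$ if some cutting $(y_1,\dots,y_k)$ satisfies
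$$\sum_j\log\frac{\Pr[y_j\mid x_j]}{\Pr[y_j]}\ge k(I-\gamma).$$
The true codeword is accepted with probability $1-o(1)$, by the law of large numbers. By Markov's inequality, any other codeword passes for a given cutting with probability at most $2^{-k(I-\gamma)}$. So the average error tends to zero. Discard the worse half of the codewords, and let $\gamma\to0$.

(b) Revealing the block boundaries in all traces gives a memoryless channel, to which Shannon's converse applies. Taking $N=1$ gives the last claim. ∎

### 2.3 Confusions

The *weight* of a confusion is
$$\Lambda(u,v)=\sum_y\min\{Q^{-r(u)}P_u^T(y),\ Q^{-r(v)}P_v^T(y)\}.$$
Let $\Lambda=\Lambda(Q,T)$ be the supremum of these weights. The confusion $(12,21)$ shows that $\Lambda\ge\rho^T$.

Given two words, call a symbol *dirty* if it is repeated in at least one of them, and *clean* otherwise.

**Fact 2.2.** If $r(u),r(v)\le k$, there are at most $2k$ dirty symbols, and they occupy at most $3k$ positions of each word.

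Indeed, each word repeats at most $k$ symbols, and at most $k$ of its positions are not first occurrences.

### 2.4 Synchronization strings and outer codes

Only Theorem 1.10 uses the next two results. Both follow from the statements in [BLS20, Section 2]; for the first, take the synchronization parameter to be $1/2$.

**Theorem 2.3 ([HS17, HS18]).** There is a fixed alphabet $S$ such that, for each $k$, one can construct in polynomial time a string $s\in S^k$ with the following properties. Adjacent letters differ. If at most $\delta k$ letters are deleted, a linear-time algorithm labels each remaining letter with its true index or with $\perp$, and uses $\perp$ at most $\delta k$ times.

**Theorem 2.4 ([GI05]).** For $\varepsilon<\frac12$ and any alphabet whose size is a power of two, there is an infinite family of linear-time codes of rate $1-\varepsilon$ that correct an $\varepsilon^3/40$ fraction of errors.

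## 3 Optimal number of traces for very large alphabets

Sections 3.1 and 3.2 prove Theorem 1.8. Let $U$ be the set of positions deleted in all traces. We use that $q<q+pq^2<\rho=q+pq$.

### 3.1 Upper bound

Apply Lemma 2.1(a) with $N=\lceil T^3\rho^{-T}\rceil$, so that $T\log(N+1)/N=o(\rho^T)$. The word $X$ has a repeated symbol with probability at most $N^2/Q$. Conditioning on distinct symbols therefore costs at most $1/N+N^2\log Q/Q=o(\rho^T)$ bits per position. Revealing $U$ costs $h(q^T)=o(\rho^T)$ bits per position.

Now reveal $X$ from left to right. A position in $U$ costs at most $\log Q$ bits. If $i\notin U$, then $X_i$ is a *candidate*: it occurs in $Y$ but not in $X_{<i}$, and in every trace it is preceded only by symbols of $X_{<i}$. Choosing among $K$ candidates costs at most $\log K\le K-1$ bits.

For $j\ge1$, the symbol $X_{i+j}$ is a candidate only if it survives somewhere, and positions $i,\dots,i+j-1$ are deleted whenever it survives. This has probability $(q+pq^j)^T-q^T$. The term $j=1$ is at most $\rho^T$. The other terms sum to at most
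$$\sum_{j\ge2}Tpq^j(q+pq^2)^{T-1}=o(\rho^T).$$
Hence $\varepsilon^*\log Q\le q^T\log Q+(1+o(1))\rho^T$.

### 3.2 Lower bound

Fix $m\ge2$ and consider blocks of length $m$. First allow only inputs with distinct symbols. By symmetry and concavity, the uniform distribution on them maximizes $I(X;Y)$. Let $\tilde X$ be $X$ restricted to the positions outside $U$. Since $U$ is independent of $X$,
$$I(X;Y)\le I(\tilde X;Y\mid U)\le m(1-q^T)\log Q-H(\tilde X\mid Y,U).$$

Let $F$ be the event that $U$ is empty and some two neighbours never survive together. On $F$, exchanging those neighbours gives another word with the same posterior probability. Thus $H(\tilde X\mid Y,U)\ge\Pr[F]$.

A given pair of neighbours never survives together with probability $\rho^T$. Two given pairs both do so with probability $\rho^{2T}$ or $(q+pq^2)^T$. By inclusion–exclusion, $\Pr[F]\ge(m-1-o(1))\rho^T$. So these inputs carry at most
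$$C_1=m(1-q^T)\log Q-(m-1-o(1))\rho^T$$
bits.

The remaining inputs carry at most $C_2=\log(m^2Q^{m-1})$ bits. If an input distribution gives mass $\pi$ to the first class, then
$$I(X;Y)\le h(\pi)+\pi C_1+(1-\pi)C_2\le\log(2^{C_1}+2^{C_2}).$$
Here $2^{C_2-C_1}=O_m(Q^{-1/2})=o(\rho^T)$. Lemma 2.1(b) now gives
$$\varepsilon^*\log Q\ge q^T\log Q+(1-1/m-o(1))\rho^T.$$
Since $m$ is arbitrary, Theorem 1.8 follows. ∎

### 3.3 An efficient code

We prove Theorem 1.10. As in [BLS20], we combine a synchronization string with an outer code, but we spend only one synchronization letter on each long block.

**Parameters.** Put $\gamma=(\varepsilon/4)^3/40$, $R=\lceil4\log_{1/q}\frac1\varepsilon\rceil$ and $N=\lceil4R/\varepsilon\rceil$. Let $j$ be least with $2^j\ge4(N+|S|)/\varepsilon$. The alphabet consists of $S$ and $2^j+N$ *data symbols*.

**Code.** Take an outer code of length $k$ and rate $1-\varepsilon/4$ over $[2^j]^N$ from Theorem 2.4. Write its $i$th symbol as a word $w_i$ of $N$ distinct data symbols: each coordinate selects one of the first $2^j$ data symbols not yet used. With $s$ from Theorem 2.3, the codeword is
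$$s_1^R\,w_1\,s_2^R\,w_2\cdots w_k\,s_{k+1}^R.$$
We call $s_i^R$ a *marker*. The rate is at least $(1-\varepsilon/4)^3-o(1)\ge1-\varepsilon$.

**Decoding.** In each trace, read each maximal run of a letter of $S$ as one letter, and label these letters using Theorem 2.3. Take the data between labels $i$ and $i+1$ as a trace of $w_i$. Draw an arc between consecutive symbols in each such trace, and sort the resulting graph topologically. Finally, run the outer decoder.

**Analysis.** All bounds on counts below hold with probability $1-2^{-\Omega_\varepsilon(k)}$, by Chernoff's bound.

In each trace at most $2q^R(k+1)$ markers vanish. Two surviving markers can merge only across a vanished one, and we attribute the merged run to the first. So at most $4q^R(k+1)$ letters of $s$ are missing, and at most as many receive $\perp$. Whenever both $i$ and $i+1$ are assigned, the data between them is exactly the trace of $w_i$. Hence at most $16Tq^R(k+1)\le\gamma k/2$ blocks are not extracted correctly from all traces.

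A block contains neighbours that never survive together with probability at most $N\rho^T=O(\varepsilon^4\log\frac1\varepsilon)$. So at most $\gamma k/2$ blocks do. In every other block, all arcs point forward and every pair of neighbours is an arc, so sorting returns $w_i$. The outer code corrects the at most $\gamma k$ remaining blocks. ∎

## 4 Upper bound for smaller alphabets

This section proves our main technical result.

**Proposition 4.1.** For each $\eta\in(0,1)$ there is $C$ such that the following holds. If $0<\delta<1/C$, $T\le1/\delta$ and $Q\ge\log^C\frac1\delta$, then
$$\varepsilon^*(Q,T)\le q^T+\frac{\delta^{-\eta}\,(\Lambda(Q,T)+\delta)}{\log Q}.$$

### 4.1 Proof sketch

We predict each symbol from the traces and the earlier symbols, by sampling from the posterior. The true word and the sampled word then give two explanations of the same traces.

The common past forces these explanations to agree roughly on where each trace symbol came from. Most nearby symbols are unique in both words, so they agree exactly on a stretch to the left and a stretch to the right. Cutting at these stretches leaves a confusion whose two words have identical traces. There are few relevant confusions, so a union bound loses only a factor $\delta^{-\eta}$.

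### 4.2 Setup

**Parameters.** Put
$$N=\lceil\delta^{-3}\rceil,\quad R=\Big\lceil\frac{100}p\log\frac1\delta\Big\rceil,\quad s=\Big\lceil\frac{pR}2\Big\rceil,\quad k=\Big\lceil2\log_Q\frac1\delta\Big\rceil,$$
$$A=\lceil7/p\rceil,\qquad M=(6k+2)R,\qquad L=2A^2M+1.$$
Then $L=O(\log^2\frac1\delta)$. For large $C$ we have $Q^{p/2}\ge8$ and $L^4\le Q$. We also have
$$L^{15k}\le L^{15}\,\delta^{-30\log L/\log Q}\le\delta^{-\eta/2}.\tag{2}$$

**Two explanations.** Let $X$ be uniform in $[Q]^N$. Let $D$ record the deletions in all $T$ traces, and let $Y$ be the resulting traces. Fix a position $i$. Given $(X_{<i},Y)$, draw $(X',D')$ independently from the conditional law of $(X,D)$. Then:

- $(X',D')$ has the same law as $(X,D)$;
- $X'_{<i}=X_{<i}$;
- applying $D'$ to $X'$ also gives $Y$.

Each trace symbol thus has a *source* position in $X$ and one in $X'$. Put $e_i=\Pr[X_i\ne X_i']$.

For $j=0,1,2$, let $I_j=[i-A^jM,\ i+A^jM]$, so that $|I_2|=L$. Until Section 4.4, assume that $I_2\subseteq[N]$.

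**Definition 4.2.** The pair $(X,D)$ is *good* if the following hold.

1. In every trace, any $R$ consecutive positions contain at least $s$ survivors.
2. No two disjoint intervals of $X$ of length at most $R$ have a common subsequence of length $s$.
3. $r(X[I_2])\le k$.
4. Any two positions of $I_2$ survive together in some trace.

**Lemma 4.3.** The pair $(X,D)$ is good with probability at least $1-3\delta-L^2\rho^T$.

*Proof.* Property 1 fails with probability at most $NTe^{-pR/8}\le\delta$, by Chernoff's bound.

For property 2, there are at most $N^24^R$ choices of two disjoint index sets. Each choice matches with probability $Q^{-s}\le8^{-R}$, for a total of at most $N^22^{-R}\le\delta$.

If property 3 fails, then $k+1$ positions of $I_2$ repeat an earlier symbol of $I_2$. This has probability at most $(L^2/Q)^{k+1}\le Q^{-k/2}\le\delta$.

Property 4 fails with probability at most $L^2\rho^T$. ∎

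### 4.3 Analysis

In the next two lemmas, assume that $(X,D)$ and $(X',D')$ are both good.

**Lemma 4.4.** Let $j\in\{0,1\}$. If the source of a trace symbol lies in $I_j$ for one word, then it lies in $I_{j+1}$ for the other.

*Proof.* Fix a trace. Let $\alpha(t)$ and $\alpha'(t)$ be the sources of its $t$th symbol in $X$ and $X'$. By symmetry, it suffices to pass from $\alpha$ to $\alpha'$.

Put $J=[i-R,i-1]$. Its first $s$ survivors under $D$ are consecutive trace symbols, starting at some index $t_0$. By property 1, under $D'$ they come from an interval $J'$ of length at most $R$ that starts at $\alpha'(t_0)$. Since $X[J]=X'[J]$, the words $X'[J]$ and $X'[J']$ have a common subsequence of length $s$. By property 2, $J'$ meets $J$. Thus $|\alpha'(t_0)-i|\le2R$.

Write $M_j=A^jM\ge R$, and suppose $|\alpha(t)-i|\le M_j$. Then $|t-t_0|\le M_j+R\le2M_j$. Property 1 gives
$$|\alpha'(t)-\alpha'(t_0)|\le R\Big(\frac{|t-t_0|}s+1\Big)\le\frac{4M_j}p+R.$$
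Hence $|\alpha'(t)-i|\le4M_j/p+3R\le AM_j$. ∎

Call a confusion *aligned* if its clean symbols appear in the same order in both words.

**Lemma 4.5.** Suppose $X_i\ne X_i'$. Then there are $a,b,b'\in I_1$ such that $u=X[a,b)$ and $v=X'[a,b')$ form an aligned confusion with $r(u),r(v)\le k$. Moreover, the $T$ traces of $u$ under $D$ equal the $T$ traces of $v$ under $D'$.

*Proof.* Until the last step, "clean" refers to the two words $X[I_2]$ and $X'[I_2]$. A position is clean if its symbol is.

*Matching clean positions.* Let $x\in I_1$ be a clean position of $X$. It survives in some trace, by property 4. By Lemma 4.4, its symbol occurs in $X'[I_2]$, necessarily at a unique position $\varphi(x)$. In every trace where $x$ survives, that trace symbol has source $\varphi(x)$ in $X'$. Any two positions survive together somewhere, so $\varphi$ is strictly increasing.

Define $\varphi'$ in the same way on the clean positions of $X'$ in $I_1$. For clean $x\in I_0$ we have $\varphi(x)\in I_1$ and $\varphi'(\varphi(x))=x$. So $x$ survives under $D$ exactly when $\varphi(x)$ survives under $D'$, and then they give the same trace symbol.

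*A common stretch on the right.* Split $(i,\ i+(6k+1)R]\subseteq I_0$ into $6k+1$ intervals of length $R$. By Fact 2.2, at least $3k+1$ of them are entirely clean.

For such an interval $K$, let $K'\subseteq I_1$ be the smallest interval containing $\varphi(K)$. These intervals $K'$ are disjoint, because $\varphi$ is increasing. By Fact 2.2 again, one of them is entirely clean in $X'$. For that one, $\varphi'$ maps $K'$ injectively into $K$, since it is increasing and maps endpoints to endpoints. So $K'=\varphi(K)$. Let $b$ and $b'$ be the first positions of $K$ and $K'$.

*A common stretch on the left.* Split $[i-(3k+1)R,\ i)$ into $3k+1$ intervals of length $R$. One of them is entirely clean. The two words agree there, so $\varphi$ is the identity on it. Let $a$ be its first position. Then $a<i<b$ and $a<b'$.

*Cutting.* In each trace, the survivors of $K$ under $D$ are the same trace symbols as the survivors of $K'$ under $D'$. There is at least one, by property 1. So the number of trace symbols coming from before $b$ under $D$ equals the number coming from before $b'$ under $D'$. The same argument applies at $a$. Thus $u$ and $v$ have identical traces.

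*The remaining claims.* Since $X_i\ne X_i'$, we have $u\ne v$. By property 4, every position of $u$ and of $v$ survives somewhere, so the two words use the same symbols. Two symbols that occur once in each word appear together in some common trace, so they have the same order in both. Finally, property 3 gives $r(u),r(v)\le k$. ∎

**Lemma 4.6.** We have $e_i\le6\delta+3\delta^{-\eta/2}\Lambda$.

*Proof.* Fix $a$, words $u,v$ over $[Q]$, and a tuple $y$ of $T$ words. The probability that $X$ contains $u$ at position $a$ with traces $y$ is at most $Q^{-|u|}P_u^T(y)$. The same bound holds for $X'$ and $v$. So both events occur with probability at most
$$\min\{Q^{-|u|}P_u^T(y),\ Q^{-|v|}P_v^T(y)\}.$$
If $(u,v)$ is a confusion with $d$ symbols, summing over $y$ gives $Q^{-d}\Lambda(u,v)$. Summing over its at most $Q^d$ renamings gives at most $\Lambda$.

We now count the confusions in Lemma 4.5 up to renaming. Specify the two lengths. For each word, list its at most $3k$ dirty positions, each with a label in $[2k]$. The clean symbols fill the remaining positions in the same order. This gives at most $L^2(2kL+1)^{6k}\le L^{14k}$ possibilities.

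There are at most $L$ choices of $a$. By Lemmas 4.3 and 4.5,
$$e_i\le2(3\delta+L^2\rho^T)+L^{15k}\Lambda.$$
Now use $\rho^T\le\Lambda$ and (2). ∎

### 4.4 Finishing the proof

Let $Z=X_i$ if this symbol occurs in $Y$, and let $Z=\perp$ otherwise. Define $Z'$ from $X_i'$ likewise. Then $\Pr[Z=\perp]\le q^T$, and $e:=\Pr[Z\ne Z']\le e_i$.

Given $(X_{<i},Y)$, the variable $Z$ takes at most $N+1$ values and is independent of $Z'$. Fano's inequality gives
$$H(Z\mid X_{<i},Y)\le h(e)+e\log(N+1).$$
By Gibbs' inequality, $h(e)\le e\log\frac1\delta+2\delta$. Therefore
$$H(X_i\mid X_{<i},Y)\le q^T\log Q+e_i\log\frac{N+1}\delta+2\delta.$$

Fewer than $L$ positions $i$ violate $I_2\subseteq[N]$; for those, use $e_i\le1$. For all others, use Lemma 4.6. The chain rule and Lemma 2.1(a) give
$$(\varepsilon^*-q^T)\log Q\le\Big(\frac LN+6\delta+3\delta^{-\eta/2}\Lambda\Big)\log\frac{N+1}\delta+2\delta+\frac{T\log(N+1)}N.$$
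Since $N\ge\delta^{-3}$ and $T\le1/\delta$, the right side is at most $\delta^{-\eta}(\Lambda+\delta)$ for small $\delta$. This proves Proposition 4.1. ∎

## 5 Lower bound on traces

A *complete prefix code* is a finite set $\mathcal P$ of nonempty words over $[Q]$ such that every infinite word has exactly one prefix in $\mathcal P$. It satisfies $\sum_{w\in\mathcal P}Q^{-|w|}=1$.

**Proposition 5.1.** Let $\mathcal P$ be a complete prefix code whose words have length at most $m$. Let $(u_j,v_j)$ be pairs of words in $\mathcal P$, with no word used twice. Put
$$\beta=\sum_j\sum_y\min\{Q^{-|u_j|}P_{u_j}^T(y),\ Q^{-|v_j|}P_{v_j}^T(y)\}.$$
Then $\varepsilon^*(Q,T)\ln Q\ge\beta/m$.

*Proof.* For each $y$, fix a word $w\in\mathcal P$ that maximizes $Q^{-|w|}P_w^T(y)$. Every pair contains a word other than this one. Hence
$$\sum_y\max_{w\in\mathcal P}Q^{-|w|}P_w^T(y)\le1-\beta.\tag{3}$$

Let $\mathcal C\subseteq[Q]^n$ have failure probability at most $\delta<1$. Parse each codeword into $k$ words of $\mathcal P$ and a remainder $z$ of length less than $m$. Then $k\ge n/m-1$. Some subcode $\mathcal C'$ of size at least $|\mathcal C|/((n+1)Q^m)$ has a fixed $k$ and a fixed $z$.

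Give the decoder the traces of the $k$ phrases separately. It can simulate the traces of $z$, concatenate, and decode $\mathcal C'$ with failure probability at most $\delta$. Weight each codeword by $Q^{-(n-|z|)}$, which is the product of $Q^{-|w|}$ over its phrases. For each observation, the decoder collects at most the largest weighted likelihood among all sequences in $\mathcal P^k$. This maximum factors over the phrases, so (3) gives
$$(1-\delta)\,|\mathcal C'|\,Q^{-(n-|z|)}\le(1-\beta)^k\le e^{-\beta(n/m-1)}.$$
Take logarithms and let $n\to\infty$. ∎

**Corollary 5.2.** Write $\varepsilon^*=\varepsilon^*(Q,T)$.

(a) For $u\ne v\in\{0,1\}^m$ and $Q\ge2$, we have $\varepsilon^*\ln Q\ge Q^{-m}\,\mathrm{BC}(u,v)^{2T}/(2m)$.

(b) For $Q\ge2$, we have $\varepsilon^*\ln Q\ge\rho^T/8$.

(c) Let $(u,v)$ be a confusion with $d$ symbols, and put $m=\max\{|u|,|v|\}+1$. For $Q\ge2d$, we have $\varepsilon^*\ln Q\ge\Lambda(u,v)/(3m(2d)^d)$.

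*Proof.* For (a), take $\mathcal P=[Q]^m$ with the single pair $(u,v)$, and use (1).

For (b), take $\mathcal P=[Q]^2$ with the pairs $(ab,ba)$ for $a<b$. Then $\beta=\binom Q2Q^{-2}\rho^T\ge\rho^T/4$.

For (c), split $[Q]$ into sets $\Sigma_0,\Sigma_1$ of sizes $\lceil Q/2\rceil$ and $\lfloor Q/2\rfloor$. End a phrase at its first symbol from $\Sigma_1$, or after $m$ symbols if there is none. For each increasing map $f$ from the symbols of $u$ into $\Sigma_0$ and each $z\in\Sigma_1$, take the pair $(f(u)z,f(v)z)$. Each such word determines $f$ and $z$, so no word is used twice. Each pair contributes $Q^{-d-1}\Lambda(u,v)$ to $\beta$. There are at least $(Q/2d)^d\,Q/3$ pairs. ∎

## 6 From confusions to the number of traces

### 6.1 The general trade-off

A confusion may be long, but its difficulty is limited by its number of repeats.

**Lemma 6.1.** If $(u,v)$ is a confusion with $r(u),r(v)\le k$, where $k\ge1$, then
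$$1-\mathrm{BC}(u,v)\ge\frac{p^2}{2W(6k)}.$$

*Proof.* Suppose two clean symbols appear in opposite orders. A trace containing both identifies the word, so $\mathrm{BC}(u,v)\le1-p^2$.

Otherwise the clean symbols cut $u$ and $v$ into corresponding segments. Some two corresponding segments $u',v'$ differ, and each has length at most $3k$ by Fact 2.2. Their at most two delimiters survive with the same probability under both words, and this probability is at least $p^2$. When they survive, we can extract an exact trace of the segment. Hence
$$1-\mathrm{BC}(u,v)\ge p^2\,(1-\mathrm{BC}(u',v')).$$

If $|u'|=|v'|$, map the symbols to $\{0,1\}$ so that the two words remain different. This gives $1-\mathrm{BC}(u',v')\ge1/W(3k)$.

If their lengths are $m_1\ne m_2$, map every symbol to $0$. Then
$$\mathrm{BC}(u',v')^2\le\mathrm{BC}(0^{m_1},0^{m_2})^2=\mathrm{BC}(0^{m_1}1^{m_2},\,0^{m_2}1^{m_1})\le1-\frac1{W(6k)}.$$
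So $1-\mathrm{BC}(u',v')\ge1/(2W(6k))$. ∎

*Proof of Theorem 1.4.* For the upper bound, put
$$\delta=\varepsilon^4,\qquad k=4\lceil\ell\rceil,\qquad T=\lceil2p^{-2}W(6k)\ln\tfrac1\delta\rceil.$$
A confusion with $\max\{r(u),r(v)\}>k$ has weight at most $Q^{-k}\le\delta$. Any other confusion has weight at most $\mathrm{BC}(u,v)^T\le\delta$, by (1) and Lemma 6.1. So $q^T\le\rho^T\le\Lambda\le\delta$.

Since $Q\ge\log^C\frac1\varepsilon$, we have $W(6k)\le p^{-6k}=\varepsilon^{-o(1)}$, and hence $T\le1/\delta$. Proposition 4.1 with $\eta=\frac12$ gives $\varepsilon^*(Q,T)\le\delta+2\sqrt\delta\le\varepsilon$.

For the lower bound, suppose $\varepsilon^*(Q,T)\le\varepsilon$. If $\ell<4$, then $\lceil\ell/8\rceil=1$, and the claim follows from $\varepsilon^*\ge q^T$.

Otherwise put $m=\lfloor\ell/4\rfloor\ge\lceil\ell/8\rceil$, and let $B=1-1/W(m)\ge q$. We have $m\ln Q\le Q^m\le\varepsilon^{-1/4}$. Corollary 5.2(a), applied to the hardest pair, gives $B^{2T}\le2\sqrt\varepsilon\le\varepsilon^{1/4}$. Since $\ln(1/B)\le1/(qW(m))$, it follows that
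$$T\ge\frac q8\,W(m)\ln\frac1\varepsilon.\qquad∎$$

### 6.2 The exact exponent

*Proof of Theorem 1.7.* Hölder's inequality gives $c_\lambda\ge0$. The confusion $(12,21)$ gives $E(b)\le\log\frac1\rho$.

We first prove the last claim. Let $b\ge\log\frac1\rho$. If either word of a confusion has a repeat, then $\lambda=0$ or $\lambda=1$ gives a value of at least $b$. Otherwise two symbols appear in opposite orders, so $c_\lambda\ge\log\frac1\rho$. Thus $E(b)=\log\frac1\rho$.

*Upper bound on $\varepsilon^*$.* The inequality $\min\{x,y\}\le x^\lambda y^{1-\lambda}$ gives
$$\Lambda(u,v)\le2^{-r_\lambda\log Q-Tc_\lambda}$$
for every confusion and every $\lambda$. Hence $\Lambda\le2^{-(1-o(1))E(b)T}$. Apply Proposition 4.1 with $\delta=\rho^T$ and any fixed $\eta$. Since $q^T\le\rho^T\le\Lambda$, we obtain $\varepsilon^*\le3\rho^{-\eta T}\Lambda$. Now let $\eta\to0$.

*Lower bound on $\varepsilon^*$.* Fix a confusion $(u,v)$, and let $\mathcal W$ be its finite set of common subsequences. Let $\mu$ be an empirical distribution of $T$ elements of $\mathcal W$. Counting the tuples with this distribution gives
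$$\Lambda(u,v)\ge(T+1)^{-|\mathcal W|}\min\{Q^{-r(u)}2^{-TD(\mu\|P_u)},\ Q^{-r(v)}2^{-TD(\mu\|P_v)}\}.$$
Empirical distributions become dense among the distributions on $\mathcal W$. Therefore
$$\limsup\frac{-\log\Lambda(u,v)}T\le\min_\mu\max_\lambda\big(b\,r_\lambda+\lambda D(\mu\|P_u)+(1-\lambda)D(\mu\|P_v)\big).$$
The expression is convex in $\mu$ and linear in $\lambda$, so the minimum and maximum can be exchanged. For fixed $\lambda$, the minimizer is $\mu\propto P_u^\lambda P_v^{1-\lambda}$, and the value is $b\,r_\lambda+c_\lambda$.

By Corollary 5.2(c), $\varepsilon^*=\Omega_{u,v}(\Lambda(u,v)/\log Q)$, and $\log Q=O(T)$. Taking the infimum over confusions finishes the proof. ∎

### 6.3 Meeting the erasure bound

*Proof of Corollary 1.9.* Let $T_0$ be the maximum in the statement. Then
$$\log_{1/q}\tfrac1\varepsilon\le T_0\le\log_{1/\rho}\tfrac1\varepsilon.$$
For $T=T_0+O(1)$ we have $\rho^{-4T}=O(\varepsilon^{-4})\le Q$, so Theorem 1.8 applies. If $T$ exceeds $T_0$ by a large constant, both of its terms are at most $\varepsilon/4$. If $T$ is smaller than $T_0$ by a large constant, one term is at least $4\varepsilon$. Since $\varepsilon^*$ is nonincreasing in $T$, the formula follows.

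Next, $\rho=q(2-q)$ implies $\rho^{\log_{1/q}(1/\varepsilon)}=\varepsilon^{1-\theta}$. If $\log Q=\Omega(\varepsilon^{-\theta})$, the formula therefore gives $T^*=\log_{1/q}\frac1\varepsilon+O(1)$. Conversely, suppose that this many traces suffice. Then Corollary 5.2(b) gives $\varepsilon\ln Q=\Omega(\varepsilon^{1-\theta})$. ∎

## 7 Conclusion and open problems

As the alphabet shrinks, the main obstacle to high rate changes twice. For the largest alphabets it is symbols that are never seen. Below $\log Q\approx\varepsilon^{-\theta}$ it is neighbours whose order is never seen. For small polynomial alphabets and below, it is rare patterns with repeats, which contain worst-case instances. Several questions remain.

1. Does the exact exponent have an analogue for fixed alphabets? Our lower bound applies to them, but Lemma 4.5 needs locally unique symbols.
2. Which confusions attain $E(b)$ for small $b$? The behaviour of $E$ near zero is tied to the unknown growth of $W$.
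3. Can the optimal number of traces be attained with encoding and decoding time polynomial in both $n$ and $1/\varepsilon$?
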